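\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ohor}{\Omega_{\mathrm{H}}}
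\newcommand{\oq}{\Omega^{q}_{\mathrm{H}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bbox}{\mathop{\boxtimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\title{Little disks for Lagrangian field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The horizontal complex of a Batalin--Vilkovisky theory on an $n$-manifold carries the wedge product and an $L_\infty$ lift of the antibracket. We prove that the two are part of a homotopy $\sP_n$-algebra structure, whether or not the theory is topological. We construct an explicit resolution of the Poisson operad that acts on the horizontal complex of every local Poisson algebra. We also determine all natural operations on this complex, which shows that the structure is unique up to homotopy. One consequence is an all-orders existence theorem for current-current deformations of gauge theories. Finally, for every translation-invariant perturbative quantisation on $\RR^n$, we show that the quantum horizontal complex is quasi-isomorphic to an algebra over the little $n$-disks operad. To leading order, its product is the wedge product and its bracket is $\hbar$ times the antibracket.
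\end{abstract}
\maketitle

\section{Introduction}

Much of what one wants to know about a Lagrangian field theory on an $n$-manifold $M$ is stored in one cochain complex. In the Batalin--Vilkovisky (BV) formalism this is the complex $\ohor$ of horizontal local forms, with differential $d_H+Q$. Its cohomology contains the higher-form conservation laws in degrees below $n-1$, the Noether currents in degree $n-1$, the first-order deformations in degree $n$, and the candidate anomalies in degree $n+1$ \cite{BBH}.

The antibracket is defined on local functionals, that is, on top forms modulo total derivatives. Barnich, Fulp, Lada and Stasheff \cite{BFLS} lifted brackets of this kind to $L_\infty$ structures on horizontal forms. Schiavina and Schnitzer \cite{SS} made the lift explicit, global and compatible with $Q$. These results account for the Lie half of a Poisson algebra. The other half is missing, because local functionals cannot be multiplied. Barnich asked in 1997 whether the lift belongs to a suitably defined homotopy Poisson structure \cite[Section 1.6]{Bar}. Schiavina and Schnitzer name a compatible product as the next step towards a classical-to-quantum map, and suggest passing to multilocal functionals.

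We show that a compatible product is already present in $\ohor$. It is the wedge product, and the Poisson structure is shifted by the dimension of spacetime. Write $\sP_{m+1}$ for the operad of Poisson algebras with a bracket of degree $-m$. Our results are the following.
\begin{enumerate}
\item For every local Poisson bracket of degree $-k$ and every compatible $Q$, the horizontal complex is a homotopy $\sP_{n+k+1}$-algebra (Theorem \ref{thm:main}). Its commutative part is the wedge product, and its Lie part recovers the $L_\infty$ algebras of \cite{SS}. BV theories have $k=-1$ and give $\sP_n$-algebras.
\item We determine all natural operations on the horizontal complex (Theorem \ref{thm:natural}). Their cohomology is $H_{\mathrm{dR}}(M)$ tensored with $\sP_{n+k+1}$. Hence the structure in (1) is unique up to homotopy, and on $\RR^n$ there is no further natural structure (Theorem \ref{thm:unique}).
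\item Every dg $\sP_{n+k+1}$-algebra that is free on finitely many generators as a graded commutative algebra occurs in this way (Proposition \ref{prop:aksz}).
\item A homotopy action of a Lie algebra by currents extends to products of currents (Theorem \ref{thm:currents}). In particular, any two commuting conserved currents of any two-dimensional BV theory define a deformation that solves the master equation to all orders.
\item For every translation-invariant perturbative quantisation on $\RR^n$, $n\geq2$, the quantum horizontal complex is quasi-isomorphic to an algebra over the little $n$-disks operad (Theorem \ref{thm:quantum}). Its product deforms the wedge product, and its bracket is $\hbar$ times the antibracket to first order (Theorem \ref{thm:limit}). For example, pure Yang--Mills theory on $\RR^4$ has an $E_4$-algebra.
\end{enumerate}

Structures of this type are familiar for \emph{topological} theories \cite{AKSZ,BBBDN}. Elliott and Safronov \cite{ES} construct an $E_n$-algebra of observables under two hypotheses: translations act homotopically trivially, and inclusions of concentric balls induce quasi-isomorphisms. We need neither hypothesis, because we work with forms valued in observables. Gaiotto, Kulp and Wu \cite{GKW} describe $L_\infty$ brackets of general quantum field theories by point splitting, including the integral over a sphere that appears in Theorem \ref{thm:limit}. They also adjoin odd partners to translations and dilations, mainly in the topological case. The complex $\cA$ of Section \ref{sec:quantum} is built on the same device.

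On the classical side, local Poisson algebras are the coisson algebras of Beilinson and Drinfeld \cite{BD}. The idea of lifting a local Lie bracket by tensoring with a resolution of the structure sheaf is also theirs. Richter \cite{Ric} proposed homotopy Poisson $n$-algebras in the different setting of finite-dimensional multisymplectic geometry. Results (1) and (2) are field-theoretic analogues of Deligne's conjecture \cite{MS} and of the classification of natural operations on Hochschild cochains \cite{BM}. To our knowledge (1), (2) and (5) are new.

Two limits of scope should be stated. First, we require every local form to have a Hamiltonian vector field. This holds for the usual antibracket, but not for all the weakly symplectic forms allowed in \cite{SS}. Second, we compare the quantum and classical structures only through their binary operations (Remark \ref{rem:open}).

Section \ref{sec:prelim} collects preliminaries. Natural operations are classified in Section \ref{sec:natural}. The homotopy Poisson structure and its applications occupy Section \ref{sec:poisson}, and Section \ref{sec:quantum} treats the quantum theory.

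\section{Preliminaries}\label{sec:prelim}

Vector spaces are real and $\mathbb{Z}$-graded, and differentials have degree one. The symbol $\pm$ stands for a sign fixed by the Koszul rule and by orientations.

\subsection{Basics on local forms}
We treat two situations at once.
\begin{enumerate}[label=(\alph*)]
\item $M$ is a connected $n$-manifold, $R=C^\infty(M)$, $\fX$ is the space of vector fields, and $U$ is the ring of differential operators of bounded order.
\item (Translation-invariant case.) $R=\RR$, $\fX=\RR^n$ and $U=\RR[\partial_1,\dots,\partial_n]$.
\end{enumerate}
A \emph{module} is a graded left $U$-module. Naturality in a module refers to homogeneous maps of all degrees. We write $\otimes$ for the tensor product over $R$, on which $\fX$ acts by the Leibniz rule, and $\boxtimes$ for the tensor product over $\RR$.

A module $N$ has a de Rham complex $\Omega(N)=\Hom_R(\Lambda^\bullet\fX,N)$, with differential $d_H$, graded by total degree. Let $\sF(N)$ be the space of top forms modulo $d_H$-exact ones, graded by the degree in $N$. If $A$ is the algebra of local functions on a graded bundle $E\to M$, then $\Omega(A)=\ohor$, and $\sF(A)$ is the space of local functionals. We use three standard facts, for which see \cite[Chapter 2]{BD}.
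\begin{enumerate}[label=(D\arabic*)]
\item The functor $N\mapsto N^r=\Lambda^n\fX^*\otimes N$ is an equivalence from left to right $U$-modules, and $\sF(N\otimes T)=N^r\otimes_UT$. Hence natural transformations $\sF(N\otimes-)\to\sF(N'\otimes-)$ are the same as module maps $N\to N'$.
\item For an $R$-module $V$ put $\Ind V=U\otimes_RV$. Then $\Ind(V)\otimes N\cong\Ind(V\otimes N)$ and $\sF(N\otimes\Ind V)=N^r\otimes V$. If $V$ is finitely generated and projective, then $P=\Ind V$ and $P^\vee=\Ind(V^*\otimes\Lambda^n\fX)$ satisfy
\[
\sF(N\otimes P)=\Hom_U(P^\vee,N),\qquad \sF(P^\vee\otimes N)=\Hom_U(P,N).
\]
The identity maps of $P$ and $P^\vee$ give the same element of $\sF(P^\vee\otimes P)$.
\item The Spencer complex $S=\Ind(\Lambda^{-\bullet}\fX)$ lies in degrees $-n,\dots,0$ and is a projective resolution $e\colon S\to R$. It is a cocommutative dg coalgebra in modules, with coproduct $\Delta$ and counit $e$. One has $\Omega(N)=\Hom_U(S,N)$, and the wedge product is the convolution product.
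\end{enumerate}

Let $o\in\sF(S)$ be the cycle of degree $-n$ given in coordinates by $dx^1\cdots dx^n\otimes\partial_1\wedge\dots\wedge\partial_n$. The cap product $\alpha\mapsto\sF((\alpha\otimes1)\Delta)(o)$ is a chain map. By (D2) it is contraction with $o$, so it is an isomorphism
\begin{equation}\label{e:cap}
\Omega(N)\cong\sF(N\otimes S)[-n].
\end{equation}
We put $\int=\sF(1\otimes e)\colon\Omega(N)\to\sF(N)[-n]$. Up to sign, this map takes the class of the top component.

\begin{definition}
For a nonempty finite set $B$ let
\[
\Omega_B(N)=\sF(N\otimes S^{\otimes B})[-n].
\]
Let $\Delta_B\colon\Omega(N)\to\Omega_B(N)$ be induced by the iterated coproduct. For any finite set $J$, let $\tau_J\in\Omega(S^{\otimes J})=\Hom_U(S,S^{\otimes J})$ be the iterated coproduct itself.
\end{definition}

Thus $\Omega_{\{r\}}=\Omega$ and $\Omega_{B\sqcup J}(N)=\Omega_B(N\otimes S^{\otimes J})$. The forms $\tau_J$ have degree zero, with $\tau_\emptyset=1$ and $\tau_J\wedge\tau_{J'}=\tau_{J\sqcup J'}$.

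\begin{lemma}\label{lem:delta}
~
\begin{enumerate}
\item The map $\Delta_B$ is the inclusion of a natural direct summand, whose complement is naturally contractible.
\item For $\alpha\in\Omega(N)$ one has $\Delta_{B\sqcup J}\,\alpha=\Delta_B(\alpha\wedge\tau_J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D2) and the K\"unneth formula, $S^{\otimes B}$ is a bounded projective resolution of $R$. The coproduct $S\to S^{\otimes B}$ is a quasi-isomorphism, and it is split by applying $e$ to all factors but one. Its complement is a bounded acyclic complex of projective modules, hence contractible. This proves (1). By \eqref{e:cap} and coassociativity, both sides of (2) are obtained from $o$ by applying the coproduct $S\to S\otimes S^{\otimes J}\otimes S^{\otimes B}$, followed by $\alpha$ on the first factor.
\end{proof}

\subsection{Basics on local Poisson algebras}
A local bracket still makes sense for functionals that depend on external sources. We take this property as the definition, with a module $T$ in the role of the sources. By (D1) it is a restatement of the notion of a coisson algebra \cite{BD}.

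\begin{definition}\label{def:poisson}
A \emph{local Poisson algebra of degree $k$} is a unital graded commutative algebra $A$ in modules, together with maps of degree $-k$
\[
\sF(A\otimes T)\to\Hom_U(A,A\otimes T),\qquad F\mapsto X_F,
\]
natural in the module $T$. We require that each $X_F$ be a derivation, and that
\[
[F,G]=\sF(X_F\otimes1)(G)\in\sF(A\otimes T\otimes T'),\qquad G\in\sF(A\otimes T'),
\]
satisfy the skew-symmetry and Jacobi identities of a bracket of degree $-k$, up to reordering of the sources. A \emph{dg} local Poisson algebra has in addition a $U$-linear differential $Q$, which is a derivation of the product and of these brackets.
\end{definition}

\begin{example}\label{ex:bv}
Let $\omega$ be a $k$-symplectic local form on a graded bundle $E$, in the sense of \cite{SS}. Assume that the induced map from evolutionary vector fields to source forms has an inverse which is a total differential operator. This holds if $\omega$ is ultralocal and fibrewise nondegenerate, as for the usual antibracket. Let $X_F$ be the Hamiltonian vector field of $F$, where the total derivatives in the Euler--Lagrange operator also act on $T$.

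By naturality it suffices to check the axioms for free modules $T$. Then $A\otimes T$ consists of local functions that are linear in some additional fields, and these fields are inert parameters in the usual proofs of skew-symmetry and of the Jacobi identity. Any cohomological evolutionary vector field that preserves $\omega$ modulo $d_H$ can serve as $Q$. In the same way every Hamiltonian differential operator gives an example. In situation (b) with $n=1$ and $k=0$, local Poisson algebras are Poisson vertex algebras.
\end{example}

We also need the Lie--Poisson construction of \cite{BD}.

\begin{lemma}\label{lem:liepoisson}
Let $\fg$ be a module with Lie brackets $\sF(\fg\otimes T)\boxtimes\sF(\fg\otimes T')\to\sF(\fg\otimes T\otimes T')$ of degree $-k$, natural in $T$ and $T'$. They extend to a local Poisson structure on $\Sym_R\fg$. Every bracket-preserving module map from $\fg$ to a local Poisson algebra extends to a morphism on $\Sym_R\fg$.
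\end{lemma}
\begin{proof}
Put $A=\Sym_R\fg$. To define the bracket, apply the universal derivation $A\to\fg\otimes A$ to both arguments, take the bracket of $\fg$ with sources $A\otimes T$ and $A\otimes T'$, and multiply. The result is skew, and by (D1) it is given by derivations $X_F$. In its last argument the Jacobiator is induced by the derivation $[X_F,X_G]-X_{[F,G]}$. It is totally skew and vanishes on $\fg$, so it vanishes. For the extension $\varphi$ of a bracket-preserving map, the same argument applies to $\varphi X_F-X_{\varphi F}\,\varphi$.
\end{proof}

From now on we fix $k$ and put
\[
m=n+k.
\]
Taking tensor powers of $S$ as sources gives brackets of degree $-m$,
\begin{equation}\label{e:bracket}
[\cdot,\cdot]\colon\Omega_B(A)\boxtimes\Omega_{B'}(A)\to\Omega_{B\sqcup B'}(A),\qquad [F,G]=\Omega_{B'}(X_F)(G).
\end{equation}
They satisfy skew-symmetry and the Jacobi identity \emph{strictly}. They are chain maps, by naturality with respect to the differential of $S$. Applying $e$ to the first copy of $S$ recovers the familiar bracket $\{a,b\}=\Omega(X_{\int a})(b)$ on $\Omega(A)$, which is not skew.

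\subsection{Basics on operads}
Our operads are indexed by nonempty finite sets; see \cite{LV} for background. Let $\Lie_m$ be the operad of Lie brackets of degree $-m$, and put $\Lie=\Lie_0$. For any $r\in B$, the words $\ad_{x_{j_1}}\cdots\ad_{x_{j_s}}x_r$, where $(j_1,\dots,j_s)$ runs over the orderings of $B\setminus r$, form a basis of $\Lie_m(B)$. The Poisson operad $\sP=\sP_{m+1}$ is
\[
\sP(I)=\bigoplus_\pi\Lie_m(\pi),\qquad \Lie_m(\pi)=\bbox_{B\in\pi}\Lie_m(B),
\]
where $\pi$ runs over the partitions of $I$.

This operad has an additional grading by the number of brackets, $|I|-|\pi|$. In an operad with such a grading, the \emph{reduced degree} of an element with $j$ brackets is its degree plus $jm$. So $\sP$ lies in reduced degree zero. Its minimal resolution $\sP_\infty\to\sP$ has generators of reduced degree $2-|I|$, for $|I|\geq2$. A \emph{homotopy $\sP$-algebra} is an algebra over $\sP_\infty$. The generators without brackets form its commutative part. Those with $|I|-1$ brackets form its Lie part, which is a shifted $L_\infty$ algebra. We use the following results.
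\begin{enumerate}[label=(O\arabic*)]
\item Let $\cO\to\sP$ be a surjective quasi-isomorphism of dg operads graded by the number of brackets. Then $\sP_\infty\to\sP$ lifts to $\cO$, uniquely up to homotopy. The lift is built by induction on the arity, starting from any equivariant closed lift of the two binary generators \cite{Hin,LV}.
\item In the same situation, every $\cO$-algebra is connected to a dg $\sP$-algebra by a zigzag of quasi-isomorphisms of $\cO$-algebras \cite{Hin}.
\item For $d\geq2$, the real chains on the little $d$-disks operad $\sD_d$ are quasi-isomorphic, as an operad, to their homology $\sP_d$ \cite{Kon,LaV}.
\end{enumerate}

\section{Natural operations on local forms}\label{sec:natural}

An iterated bracket \eqref{e:bracket} of forms indexed by $B$ lies in $\Omega_B(A)$. To return to $\Omega(A)$ one must choose how to integrate by parts. In this section we keep track of all such choices at once.

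\subsection{Classification}
\begin{definition}
For a partition $\pi$ of $I$, let $\cW(\pi)$ be the complex of natural transformations
\[
\theta\colon\bbox_{B\in\pi}\Omega_B(N_B)\longrightarrow\Omega\Big(\bigotimes_{B\in\pi}N_B\Big)
\]
of functors of the modules $N_B$. Put $\cN(I)=\bigoplus_\pi\cW(\pi)\boxtimes\Lie_m(\pi)$.
\end{definition}

An element $\theta\boxtimes\lambda$ of $\cN(I)$ acts on forms $a_i\in\Omega(A)$, $i\in I$, by
\begin{equation}\label{e:action}
(\theta\boxtimes\lambda)(a)=\pm\,\Omega(\mathrm{mult})\;\theta\big((\lambda_B(a))_{B\in\pi}\big).
\end{equation}
Here $\lambda_B(a)\in\Omega_B(A)$ is computed with \eqref{e:bracket}, and $\mathrm{mult}\colon A^{\otimes\pi}\to A$ is the product. The differential of $\cN(I)$ corresponds to the commutator with $d_H$. If $A$ is dg, the operation commutes with $Q$, because $\theta$ is natural and $Q$ is a derivation of the product and of the brackets.

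\begin{definition}
A \emph{natural operation} is a family of linear maps $\Phi_A\colon\Omega(A)^{\boxtimes I}\to\Omega(A)$ of a fixed degree, one for each local Poisson algebra $A$ of degree $k$. It must commute with morphisms and with extension of scalars. The latter means that, for each graded commutative $\RR$-algebra $\Lambda$, the map $\Phi_{\Lambda\boxtimes A}$ is the $\Lambda$-multilinear extension of $\Phi_A$.
\end{definition}

\begin{theorem}[Classification of natural operations]\label{thm:natural}
Formula \eqref{e:action} identifies $\cN(I)$ with the space of natural operations. In particular, $\cN$ is a dg operad, and it acts on $(\Omega(A),d_H+Q)$ for every dg local Poisson algebra $A$.
\end{theorem}
\begin{proof}
The operations \eqref{e:action} are natural by construction. To invert this assignment we build universal examples.

\emph{The examples.} For $\emptyset\neq B\subseteq I$ and $p\geq0$, let $S^p_B\subseteq S^{\otimes B}$ be the submodule generated by the tensors $\bigotimes_i(u_i\otimes\xi_i)$ with $u_i\in U$, $\xi_i\in\Lambda\fX$ and $\sum_i\operatorname{ord}u_i\leq p$. Fix $r\in B$. By (D2), $S^{\otimes B}=\Ind(\Lambda\fX\otimes S^{\otimes B\setminus r})$, and $S^p_B$ is induced from the part of order at most $p$. That part is a finitely generated projective direct summand over $R$. So $S_B^p$ is a direct summand of $S^{\otimes B}$ and has a dual as in (D2). Moreover,
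\[
S^p_{\{i\}}=S,\qquad \bigcup_pS^p_B=S^{\otimes B},\qquad S^p_{B\sqcup B'}\subseteq S^p_B\otimes S^p_{B'}.
\]
Define $\fg_p$ by $\fg_p[k]=\bigoplus_B\Lie(B)\boxtimes(S^p_B)^\vee$. Then
\[
\sF(\fg_p\otimes T)[k]=\bigoplus_B\Lie(B)\boxtimes\Hom_U(S_B^p,T).
\]
For disjoint $B,B'$ put
\[
[\lambda\boxtimes f,\lambda'\boxtimes f']=[\lambda,\lambda']\boxtimes(f\otimes f')|_{S^p_{B\sqcup B'}},
\]
and let the bracket vanish when $B$ and $B'$ meet. Skew-symmetry and the Jacobi identity are inherited from $\Lie$. So $A_p=\Sym_R\fg_p$ is a local Poisson algebra, by Lemma \ref{lem:liepoisson}. The identity of $S=S^p_{\{i\}}$ defines an element $x_i\in\Omega(A_p)$ of degree $m$. Restriction from $S_B^{p+1}$ to $S_B^p$ gives morphisms $A_{p+1}\to A_p$ that preserve the $x_i$. For a natural operation $\Phi$, put
\[
\Phi_p=\Phi_{A_p}\big((x_i)_{i\in I}\big)\in\Omega(A_p).
\]

\emph{The sequence $(\Phi_p)$ determines $\Phi$.} Let $a_i\in\Omega(A)$ be homogeneous. Let $\Lambda$ be generated by elements $\eta_i$ of degree $m-|a_i|$, with the relations $\eta_i^2=0$. Put $A'=\Lambda\boxtimes A$ and $b_i=\eta_ia_i$. For large $p$ we have $\lambda(b)\in\sF(A'\otimes S^p_B)$ for all $B$ and all $\lambda\in\Lie(B)$. By (D1), the rule
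\[
\lambda\boxtimes f\mapsto\sF(1\otimes f)(\lambda(b))
\]
defines a module map $\fg_p\to A'$. It preserves brackets: for disjoint sets this is naturality in the sources, and for overlapping sets it follows from $\eta_i^2=0$. It therefore extends to a morphism $A_p\to A'$ with $x_i\mapsto b_i$. This morphism sends $\Phi_p$ to $\pm(\prod_i\eta_i)\,\Phi_A(a)$, which determines $\Phi_A(a)$.

\emph{The sequences form $\cN(I)$.} Rescaling the $x_i$ defines automorphisms of $A_p$. Since $\Phi$ is multilinear, $\Phi_p$ lies in the part of $\Omega(A_p)$ that has degree one in each $x_i$. Up to shifts, this part is
\[
\bigoplus_\pi\Omega\Big(\bigotimes_{B\in\pi}(S^p_B)^\vee\Big)\boxtimes\Lie(\pi).
\]
By (D2) and the Yoneda lemma, the first factor is the space of natural transformations $\bbox_B\sF(N_B\otimes S^p_B)\to\Omega(\bigotimes_BN_B)$. The maps $A_{p+1}\to A_p$ correspond to restriction. Since $\sF(N\otimes S^{\otimes B})$ is the union of the $\sF(N\otimes S_B^p)$, compatible sequences are the same as elements of $\cN(I)$.

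Finally, $\lambda_B(x)$ is $\lambda_B$ times the canonical element of (D2). So the sequence attached to the operation \eqref{e:action} corresponds to $\theta\boxtimes\lambda$ itself. The composite
\[
\cN(I)\to\{\text{natural operations}\}\to\{\text{compatible sequences}\}
\]
is thus bijective, and its second map is injective. Hence both maps are bijective.
\end{proof}

\subsection{Composition}
\begin{definition}
An element $\theta\in\cW(\pi)$ is \emph{normalised} if there is a number $c(\theta)\in\RR$ such that
\[
\theta\big((\Delta_B\alpha_B)_{B\in\pi}\big)=c(\theta)\bigwedge_{B\in\pi}\alpha_B\qquad\text{for all }\alpha_B\in\Omega(N_B).
\]
\end{definition}

We now compute the composite of $\theta\boxtimes\lambda\in\cW(\pi)\boxtimes\Lie_m(\pi)$ with $\theta'\boxtimes\lambda'\in\cW(\pi')\boxtimes\Lie_m(\pi')$ at an input $i$. Let $B_0\in\pi$ be the block containing $i$, and let $J=B_0\setminus i$. By linearity we may assume that $\lambda_{B_0}=\ad_{x_{j_1}}\cdots\ad_{x_{j_s}}x_i$.

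For a map $f\colon J\to\pi'$ and $C\in\pi'$, put $J_C=f^{-1}(C)$. Let $\pi_f$ be the partition whose blocks are the $B\in\pi$ other than $B_0$, together with the sets $C\sqcup J_C$. Define $\lambda_f\in\Lie_m(\pi_f)$ as follows. On $B$ it is $\lambda_B$. On $C\sqcup J_C$ it is obtained by applying to $\lambda'_C$ the operators $\ad_{x_j}$, $j\in J_C$, in their original order. Define $\theta_f\in\cW(\pi_f)$ by first applying
\begin{equation}\label{e:inner}
\theta'\colon\bbox_{C\in\pi'}\Omega_{C}(N_C\otimes S^{\otimes J_C})\longrightarrow\Omega\Big(\bigotimes_CN_C\otimes S^{\otimes J}\Big)=\Omega_{B_0}\Big(\bigotimes_CN_C\Big)
\end{equation}
and then $\theta$. Here we use $\Omega_{C\sqcup J_C}(N_C)=\Omega_C(N_C\otimes S^{\otimes J_C})$.

\begin{lemma}\label{lem:composition}
One has
\begin{equation}\label{e:composition}
(\theta\boxtimes\lambda)\circ_i(\theta'\boxtimes\lambda')=\sum_{f\colon J\to\pi'}\pm\,\theta_f\boxtimes\lambda_f.
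\end{equation}
If $\theta$ and $\theta'$ have degree zero, the signs are those in the identity $\lambda\circ_i\lambda'=\sum_f\pm\lambda_f$ of $\sP$. If $\theta$ and $\theta'$ are normalised, then so is $\theta_f$, and $c(\theta_f)=c(\theta)c(\theta')$.
\end{lemma}
\begin{proof}
Each $a_j\in\Omega(A)$ defines a $U$-linear derivation $X_{a_j}\colon A\to A\otimes S$ of degree $|a_j|-m$. For $J'\subseteq J$, let $Y_{J'}\colon A\to A\otimes S^{\otimes J'}$ be the ordered composite of the $X_{a_j}$ with $j\in J'$. If the $i$-th input is $b$, then $\lambda_{B_0}$ takes the value $\Omega(Y_J)(b)$. The Leibniz rule gives
\[
Y_J\circ\mathrm{mult}=\sum_f\pm\,\mathrm{mult}\circ\bigotimes_{C\in\pi'}Y_{J_C}.
\]
Take $b=\Omega(\mathrm{mult})\,\theta'((G_C)_C)$, where $G_C$ is the value of $\lambda'_C$. The $Y_{J_C}$ are module maps, so naturality of $\theta'$ yields
\[
\Omega(Y_J)(b)=\sum_f\pm\,\Omega(\mathrm{mult})\,\theta'\big((\Omega_C(Y_{J_C})G_C)_C\big).
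\]
By \eqref{e:bracket}, $\Omega_C(Y_{J_C})G_C$ is the value of $\lambda_f$ on the block $C\sqcup J_C$. Now apply $\theta$, and use its naturality with respect to $\mathrm{mult}$. This gives \eqref{e:composition}. The same Leibniz rule, for derivations of the same degrees, computes $\lambda\circ_i\lambda'$ in $\sP$. So the signs agree.

Suppose that $\theta'$ is normalised. By Lemma \ref{lem:delta}(2), the map \eqref{e:inner} sends the elements $\Delta_{C\sqcup J_C}\alpha_C=\Delta_C(\alpha_C\wedge\tau_{J_C})$ to
\[
c(\theta')\bigwedge_C(\alpha_C\wedge\tau_{J_C})=c(\theta')\Big(\bigwedge_C\alpha_C\Big)\wedge\tau_J=c(\theta')\,\Delta_{B_0}\Big(\bigwedge_C\alpha_C\Big).
\]
Applying a normalised $\theta$ proves the last claim.
\end{proof}

In particular, $\cN$ is graded by the number of brackets. The reduced degree of $\theta\boxtimes\lambda$ is the degree of $\theta$.

\section{Strong-homotopy Poisson algebras for field theory}\label{sec:poisson}

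\subsection{Existence and uniqueness}
\begin{definition}
Let $\cO(I)\subseteq\cN(I)$ be spanned by the elements $\theta\boxtimes\lambda$ for which $\theta$ is normalised and is either of negative degree or closed of degree zero. Define $c\colon\cO\to\sP$ by $c(\theta\boxtimes\lambda)=c(\theta)\lambda$.
\end{definition}

\begin{theorem}[Homotopy Poisson structure]\label{thm:main}
The collection $\cO$ is a dg suboperad of $\cN$, and $c\colon\cO\to\sP_{n+k+1}$ is a surjective quasi-isomorphism of operads. Consequently, for every dg local Poisson algebra $A$ of degree $k$, the complex $(\Omega(A),d_H+Q)$ is a homotopy $\sP_{n+k+1}$-algebra, functorially in $A$. Moreover:
\begin{enumerate}
\item its commutative part is the wedge product, with no higher operations;
\item its binary bracket is the skew-symmetrisation of $\{a,b\}$;
\item the map $\int$ is a strict morphism from its Lie part to the shifted dg Lie algebra of local functionals $\sF(A)[-n]$.
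\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:composition}, the normalised operations form a dg suboperad of $\cN$, on which $c$ is a morphism of operads. Its truncation in reduced degrees $\leq0$ is $\cO$.

By Lemma \ref{lem:delta}(1), the functor $\bbox_B\Omega_B(N_B)$ is the direct sum of $\bbox_B\Omega(N_B)$ and a naturally contractible functor. A normalised transformation is a multiple of the wedge product on the first summand and is arbitrary on the second. The complex of normalised transformations is therefore the direct sum of $\RR$ and a contractible complex, and $c$ is the projection to $\RR$. So $c$ is a surjective quasi-isomorphism, and this remains true after truncation.

The wedge product and $\{a,b\}$ are closed operations in $\cO$, and $c$ sends them to the generators of $\sP$. By (O1) there is a lift $\sP_\infty\to\cO$ satisfying (2). It gives the homotopy Poisson structure, by Theorem \ref{thm:natural}. If all blocks of $\pi$ are singletons, a normalised $\theta$ is a multiple of the wedge product. This proves (1).

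For (3), let $\theta\boxtimes\lambda\in\cO(I)$ have a single block. By (D1), $\theta=\sF(1\otimes t)$ for a module map $t\colon S^{\otimes I}\to S$. We claim that $e\circ t=c(\theta)\,e^{\otimes I}$. If $t$ has negative degree, both sides vanish. If $t$ is a chain map, both sides factor through $H^0(S^{\otimes I})=R$, and they agree after composition with the coproduct. This proves the claim. Naturality of the bracket in the sources now gives $\int\theta(\lambda(a))=c(\theta)\,\lambda(\int a)$.
\end{proof}

\begin{remark}[Comparison with the known $L_\infty$ algebras]
Let $A$ be as in Example \ref{ex:bv}, with $E$ affine. All higher and binary Lie operations vanish as soon as one argument lies in $\Omega(M)$, so they descend to $\ohor/\Omega(M)$. By \cite[Sections 3.1 and 4.1]{SS}, the map $\int$ is a quasi-isomorphism from this quotient to the local functionals modulo constants. By (3), our Lie part is therefore quasi-isomorphic, modulo constants, to the $L_\infty$ algebras of \cite[Section 4.2]{SS}, up to their sign convention for $Q$. The bracket in (2) is their antisymmetrised bracket.
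\end{remark}

\begin{theorem}[Completeness and uniqueness]\label{thm:unique}
The map $\Omega(R)\boxtimes\cO(I)\to\cN(I)$, $\beta\boxtimes\Phi\mapsto\beta\wedge\Phi$, is a quasi-isomorphism. In situation (a) it follows that
\[
H(\cN(I))\cong H_{\mathrm{dR}}(M)\boxtimes\sP_{n+k+1}(I).
\]
For $M=\RR^n$, the operad of all natural operations is thus quasi-isomorphic to $\sP_{n+k+1}$.

In both situations, let $\sP_\infty\to\cN$ be a morphism that preserves the number of brackets, and whose binary operations are cohomologous to $a\wedge b$ and $\{a,b\}$. Then it is homotopic to the morphism of Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:delta}(1), restriction along the maps $\Delta_B$ is a homotopy equivalence from $\cW(\pi)$ to the complex of natural transformations $\bbox_B\Hom_U(S,N_B)\to\Omega(\bigotimes_BN_B)$. By the Yoneda lemma, this complex is $\Omega(S^{\otimes\pi})$. The counit maps it quasi-isomorphically to $\Omega(R)$. For normalised $\theta$, the composite sends $\beta\wedge\theta$ to $c(\theta)\beta$. This proves the first claim.

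It follows that $\cN$ has no cohomology in negative reduced degree, and that its cohomology in reduced degree zero is $\sP$. So the truncation of $\cN$ in reduced degrees $\leq0$ maps to $\sP$ by a surjective quasi-isomorphism. A morphism as in the statement lands in this truncation. It lifts $\sP_\infty\to\sP$, because all generators of arity at least three have negative reduced degree. Now apply (O1).
\end{proof}

\begin{remark}[Algebraic quantisation]
Let $m\geq1$, and multiply each operation with $j$ brackets by $\hbar^j$. By (O3), a choice of formality makes $\Omega(A)[\hbar]$ an $E_{m+1}$-algebra that deforms the dg commutative algebra $\Omega(A)$. This works on every manifold and meets no obstruction. It leaves the differential unchanged, and should be distinguished from the quantisation by Feynman graphs in Section \ref{sec:quantum}.
\end{remark}

\subsection{AKSZ theories}
We next show that the structure is in general far from trivial. Let $M=\RR^n$. Let $C=\Sym V$, with $V$ finite-dimensional, be a dg Poisson algebra with differential $Q_C$ and bracket of degree $-m$. The local functions of the associated AKSZ theory \cite{AKSZ} are $A_C=\Sym_R(V\boxtimes S)$. The inclusion of $V\boxtimes S$ defines the superfields $V\to\Omega(A_C)$, and hence an algebra map $\mu\colon C\to\Omega(A_C)$. The differential $Q$ is fixed by $(d_H+Q)\mu=\mu Q_C$. The AKSZ bracket, recalled in \cite[Section 2.2]{BG}, satisfies
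\begin{equation}\label{e:aksz}
\Big[\int\mu(f)\wedge\beta,\ \int\mu(g)\wedge\beta'\Big]=\int\mu(\{f,g\})\wedge\beta\wedge\beta'
\end{equation}
for sources $\beta\in\Omega(T)$ and $\beta'\in\Omega(T')$ of degree zero.

\begin{proposition}\label{prop:aksz}
The map $\mu\colon C\to\Omega(A_C)$ is a quasi-isomorphism of $\cO$-algebras, where $\cO$ acts on $C$ through $c$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:delta}(2) and the counit axiom, $\Delta_B\alpha=\int\alpha\wedge\tau_B$. So \eqref{e:aksz} gives $[\Delta_B\mu f,\Delta_{B'}\mu g]=\Delta_{B\sqcup B'}\,\mu\{f,g\}$. By induction, $\lambda_B(\mu f)=\Delta_B\,\mu(\lambda_B(f))$ for every Lie word. For normalised $\theta$ it follows that $(\theta\boxtimes\lambda)(\mu f)=c(\theta)\,\mu(\lambda(f))$.

That $\mu$ is a quasi-isomorphism of complexes is due to Barnich and Grigoriev \cite{BG}. Here is a short proof. Grade $A_C$ by the total number of derivatives and form indices. The differential preserves this grading. Its spacetime part lowers the number of form indices by one, and the remainder preserves that number. In each positive grading the number of form indices is bounded, and the spacetime part is acyclic because $S$ resolves $R$. So the map $A_C\to R\boxtimes C$ induced by $e$ is a quasi-isomorphism, and so is $\Omega(A_C)\to\Omega(\RR^n)\boxtimes C$. Its composite with $\mu$ is the inclusion of $C$, which is a quasi-isomorphism by the Poincar\'e lemma.
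\end{proof}

\subsection{Current-current deformations}
Let $k=-1$, and let $\fL=\Omega(A)[n-1]$ be the $L_\infty$ algebra of Theorem \ref{thm:main}. A formal deformation of the theory is a series $I\in t\,\sF(A)^0[[t]]$ with $QI+\frac12[I,I]=0$. In general, extending a first-order deformation meets an obstruction at every order \cite{BH}.

For a graded Lie algebra $\fg$, let $\mathcal{S}(\fg)=\Sym^{\geq1}(\fg[1-n])$. This is a $\sP_n$-algebra, with the bracket that extends that of $\fg$. An $L_\infty$ morphism $J\colon\fg\to\fL$ assigns to each element of $\fg$ a conserved current, which may be a higher-form current. For $r\in\mathcal{S}(\fg)$ we write $J^\wedge(r)\in\Omega(A)$ for the corresponding polynomial in the currents.

\begin{theorem}\label{thm:currents}
For every $L_\infty$ morphism $J\colon\fg\to\fL$ there is an $L_\infty$ morphism $\mathcal{S}(\fg)[n-1]\to\fL$ that induces $r\mapsto[J^\wedge(r)]$ in cohomology. In particular, if $r\in\mathcal{S}(\fg)$ has degree $n$ and $\{r,r\}=0$, then there is a formal deformation
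\[
I=t\int J^\wedge(r)+O(t^2).
\]
\end{theorem}
\begin{proof}
By (O2), $\Omega(A)$ is connected to a dg $\sP_n$-algebra $C$ by quasi-isomorphisms of $\cO$-algebras. These are $L_\infty$ quasi-isomorphisms, and they identify the cohomology rings. So $J$ gives an $L_\infty$ morphism $\fg\to C[n-1]$. Equivalently, it gives a dg Lie map $\fg'\to C[n-1]$, where $\fg'\to\fg$ is the cobar-bar resolution. We obtain maps of dg $\sP_n$-algebras
\[
\mathcal{S}(\fg)\longleftarrow\mathcal{S}(\fg')\longrightarrow C.
\]
The left one is a quasi-isomorphism, since we are in characteristic zero. Inverting the $L_\infty$ quasi-isomorphisms gives the required morphism. Its effect in cohomology is as stated, because all the maps involved are multiplicative there.

Now $tr$ is a Maurer--Cartan element. Push it forward to $\fL$, and then along $\int$. The first-order term of the result differs from $\int J^\wedge(r)$ by a $Q$-exact functional, which a gauge transformation removes.
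\end{proof}

\begin{corollary}\label{cor:ttbar}
Let $n$ be even. Let $a,b\in\Omega(A)$ be cocycles of odd degrees adding up to $n$, such that $\{a,b\}$ is exact. Then $\int a\wedge b$ is the first-order term of a formal deformation.
\end{corollary}
\begin{proof}
Let $\fg$ be abelian on two generators $x,y$ of the even degrees $|a|-n+1$ and $|b|-n+1$. Send them to $a$ and $b$. The space $\Lambda^2\fg$ is spanned by $x\wedge y$, and $\Lambda^3\fg=0$. So a primitive of the bracket of $a$ and $b$ completes this map to an $L_\infty$ morphism. Apply Theorem \ref{thm:currents} to $r=xy$.
\end{proof}

\begin{remark}
For $n=2$ and an ordinary Lie algebra $\fg$, we have $r\in\Lambda^2\fg$, and $\{r,r\}=0$ is the classical Yang--Baxter equation. Deformations with such first-order terms include the homogeneous Yang--Baxter deformations of sigma models \cite{HT,BW} and the $T\bar T$ deformation and its relatives \cite{SZ,CNST}. Theorem \ref{thm:currents} applies in every dimension. It allows arbitrary gauge symmetry, currents of arbitrary differential order, and algebras that close only on shell.
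\end{remark}

\section{BV quantisation revisited}\label{sec:quantum}

The product of two quantum observables at the same point is singular. We therefore replace points by small balls, and work with differential forms on the space of all balls. The little disks operad acts on such forms directly. The main task is to show that the extra variable, the radius, does not change the cohomology.

\subsection{Generalities}
We work in situation (b), with $n\geq2$. The fields are smooth maps from $\RR^n$ to a finite-dimensional graded vector space. The antibracket comes from a constant fibrewise pairing, so its kernel $K$ is a multiple of $\delta(x-x')$. We have $Q=Q_0+X_{\cV}$, where $Q_0$ is linear and $\cV$ is a local functional that is at least cubic. In this section $A$ is the algebra of differential polynomials, completed in the polynomial degree. The operations of $\cO$ extend to this completion, since each bracket lowers that degree by two.

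\begin{definition}\label{def:quantisation}
A \emph{translation-invariant quantisation} consists of translation-invariant propagators $G_L$ and effective interactions $\cV[L]$, for $0<L\leq1$, with the following properties.
\begin{enumerate}[label=(Q\arabic*)]
\item $G_L$ is a symmetric distribution kernel supported in $|x-x'|\leq L$, and $G_L\to0$ as $L\to0$. The kernel $K_L=K-(Q_0\otimes1+1\otimes Q_0)G_L$ is smooth. The difference $G_L-G_1$ is smooth in $(L,x,x')$, and each of its derivatives is $O(L^{-N})$ for some $N$.
\item $\cV[L]=\sum\hbar^g\cV_{g,p}[L]$, where $g\geq0$, $p\geq1$, and $p\geq3$ if $g=0$. Each $\cV_{g,p}[L]$ is a symmetric distribution kernel in $p$ variables, supported within a distance of the small diagonal that tends to zero with $L$. Modulo $\hbar$, $\cV[L]$ is the sum of trees with vertices $\cV$ and edges $G_L$.
\item Modulo constants, $\cV[L']$ is the sum of connected graphs with vertices $\cV[L]$ and edges $G_{L'}-G_L$. Also modulo constants, $\cV[L]$ solves the quantum master equation for the BV Laplacian $\triangle_L$ and the bracket $\{\cdot,\cdot\}_L$ defined by $K_L$.
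\end{enumerate}
\end{definition}

Every translation-invariant quantum field theory in the sense of Costello and Gwilliam \cite{Cos,CG} provides such data. There $G_L$ is obtained by cutting off an elliptic parametrix at distance $L$ and applying the gauge-fixing operator. Condition (Q1) holds because the kernel of the parametrix is locally integrable, and its derivatives blow up at most polynomially at the diagonal. Examples include scalar theories with arbitrary interaction and pure Yang--Mills theory on $\RR^4$ \cite{Cos}.

We recall the observables of \cite{CG}. Consider series $\sum_{g,p\geq0}\hbar^gO_{g,p}$ of compactly supported symmetric distribution kernels. A kernel is \emph{supported in} $Y\subseteq\RR^n$ if its support lies in $Y^p$. Let $W_{L,L'}O$ be the sum of connected graphs with one vertex $O$, all other vertices $\cV[L]$, and edges $G_{L'}-G_L$. These operators satisfy $W_{L',L''}W_{L,L'}=W_{L,L''}$, and they intertwine the differentials
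\[
Q^q=Q_0+\{\cV[L],\cdot\}_L+\hbar\triangle_L .
\]
An \emph{observable} is a family $O[L]$ with $O[L']=W_{L,L'}O[L]$. It is determined by its value at any one scale, and that value is arbitrary.

We give $\hbar^gO_{g,p}$ the \emph{weight} $3g+p$. Consider a family of kernels with uniformly bounded supports, depending smoothly on some scales in $(0,1]$ and on a parameter in a compact manifold with corners. We call it \emph{moderate} if each of its derivatives $u$, including the zeroth, satisfies
\[
|\langle u,f\rangle|\leq C\kappa^{-N}\|f\|_{C^s}
\]
for some $C,N,s$, where $\kappa$ is the smallest of the scales. A family of series is moderate if all its components are.

\begin{lemma}\label{lem:flow}
The operator $W_{L,L'}-\id$ raises the weight and preserves moderate families. In weights at most $w$, it enlarges supports by at most $C_w\max(L,L')$, for some constant $C_w$.
\end{lemma}
\begin{proof}
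A graph with $v$ interaction vertices of types $(g_i,p_i)$ and $\ell$ edges raises the weight by
\[
\sum_i(3g_i+p_i)+3(\ell-v)-2\ell\geq\ell .
\]
So finitely many graphs contribute in each weight. Compute $\cV[L]$ from a scale tending to zero, using (Q3). By (Q1) and (Q2), $\cV_{g,p}[L]$ is then supported within a constant multiple of $L$ from the diagonal. This gives the bound on supports. Computing $\cV[L]$ from $\cV[1]$ instead shows that each $\cV_{g,p}[L]$, and each of its derivatives in $L$, has fixed finite order and is bounded by a power of $1/L$. The edges are smooth and obey the same kind of bound, by (Q1). This gives moderateness.
\end{proof}

Modulo $\hbar$ only trees contribute. Let $\Psi_L$ be the formal diffeomorphism of the space of fields that is inverse to $\psi\mapsto\psi-G_L\,\delta\cV(\psi)$. Summing the trees gives, modulo $\hbar$,
\begin{equation}\label{e:trees}
\delta\cV[L]=\delta\cV\circ\Psi_L,\qquad O[L]=\bar O\circ\Psi_L,
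\end{equation}
for a classical functional $\bar O$ that does not depend on $L$. As $L\to0$ we have $G_L\to0$, $K_L\to K$ and $\Psi_L\to\id$, as operators on smooth fields. Hence $\overline{Q^qO}=Q\bar O$.

\subsection{Little disks}
We denote by $(x,\rho)\in\RR^n\times(0,1]$ the centre and radius of a ball. Let $Z$ be a compact manifold with corners.

\begin{definition}
A family of observables $O(z,\rho)$, with $(z,\rho)\in Z\times(0,1]$, is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item for every $w$ there is $\delta>0$ such that, whenever $L\leq\delta\rho$, the components of $O(z,\rho)[L]$ of weight at most $w$ are supported in the ball of radius $(1-\delta)\rho$ about the origin;
\item the family $O(z,\rho)[1]$ is moderate.
\end{enumerate}
Let $\cA(Z)$ be the space of differential forms on $Z\times\RR^n\times(0,1]$ whose coefficients at $(z,x,\rho)$ are the translates by $x$ of admissible families. Its differential is $D=d+Q^q$. We put $\cA=\cA(\mathrm{pt})$. The \emph{quantum horizontal complex} $\oq\subset\cA$ consists of the forms that involve neither $\rho$ nor $d\rho$.
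\end{definition}

So $\oq$ consists of the translation-invariant forms on $\RR^n$ with values in observables localised at a point. The complex $\cA$ is filtered by the lowest weight that occurs. This filtration is complete, because (A1) and (A2) are imposed weight by weight. By Lemma \ref{lem:flow}, the term of lowest weight does not depend on $L$. We call it the \emph{leading term}. The next lemma adapts the method of shrinking parametrices of \cite{CG} to families.

\begin{lemma}\label{lem:lift}
Let $\beta(\rho)$ be a moderate family of weight $w$, supported in the ball of radius $(1-\delta)\rho$. Then $\beta$ is the leading term of an admissible family.
\end{lemma}
\begin{proof}
Choose $1>\delta_0>\delta_1>\dots>0$ with $\sum_iC_{w+i+1}\delta_i\leq\delta/2$. Define $O^0$ by $O^0(\rho)[\delta_0\rho]=\beta(\rho)$. For $i\geq1$, let $O^i(\rho)[\delta_i\rho]$ be the part of weight at most $w+i$ of $O^{i-1}(\rho)[\delta_i\rho]$. By Lemma \ref{lem:flow}, each $O^i$ satisfies (A2), and it agrees with $O^{i-1}$ in weights at most $w+i$, at every scale. So the $O^i$ converge to a family $O$ with leading term $\beta$.

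For $L\leq\delta_i\rho$, the components of $O^i(\rho)[L]$ of weight at most $w+i+1$ are supported within $C_{w+i+1}\delta_i\rho$ of the support of $O^i(\rho)[\delta_i\rho]$. By induction on $i$, they are supported in the ball of radius $(1-\delta/2)\rho$. They are also the components of $O(\rho)[L]$, so (A1) holds.
\end{proof}

It follows, by completeness, that a family which is defined and admissible modulo $\hbar^j$ lifts to an admissible family. We may therefore compute in $\cA/\hbar^j$ by working modulo $\hbar^j$ throughout.

\begin{proposition}\label{prop:radius}
The inclusion $\oq\to\cA$ is a quasi-isomorphism. The map $O\mapsto\bar O$ identifies $\oq/\hbar\,\oq$ with $(\Omega(A),d_H+Q)$.
\end{proposition}
\begin{proof}
Write $\cA=\cA_0\oplus d\rho\,\cA_0$. Up to a shift, this is the cone of the chain map $\partial_\rho\colon\cA_0\to\cA_0$, whose kernel is $\oq$. So it suffices to prove that $\partial_\rho$ is surjective on each step of the filtration. By Lemma \ref{lem:lift} and completeness, it is enough to treat leading terms.

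Let $\beta(\rho)$ be as in Lemma \ref{lem:lift}, with $|\langle\beta(\rho),f\rangle|\leq C\rho^{-N}\|f\|_{C^s}$ and $N$ a positive integer. We use a Taylor subtraction, as in \cite{EG}. Let $Tf$ be the Taylor polynomial of $f$ at the origin, of order $N+s$. Cutting off $f-Tf$ at distance of order $\rho$ gives a function whose $C^s$ norm is $O(\rho^{N+1})\|f\|_{C^{N+s+1}}$. Hence $\langle\beta(\rho),f-Tf\rangle=O(\rho)\|f\|_{C^{N+s+1}}$. So we may define
\[
\langle\gamma(\rho),f\rangle=\int_0^\rho\langle\beta(t),f-Tf\rangle\,dt-\int_\rho^1\langle\beta(t),Tf\rangle\,dt .
\]
This family is moderate, is supported in the ball of radius $(1-\delta)\rho$, and satisfies $\partial_\rho\gamma=\beta$. This proves the first claim.

Let $O$ be admissible and independent of $\rho$. By (A1) and \eqref{e:trees}, $\bar O$ is supported at the origin, which means that $\bar O\in A$. It vanishes exactly when $O$ is $\hbar$ times another such family. Conversely, let $\beta\in A$ have polynomial degree $w$, and lift it to an admissible family $O$. Then $\partial_\rho O$ has weight greater than $w$. Subtracting a primitive of weight greater than $w$ makes $O$ independent of $\rho$. Now $\bar O$ equals $\beta$ plus terms of higher degree, and surjectivity follows by iteration.
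\end{proof}

A point of $\sD_n(I)$ is a family of disjoint open balls in the unit ball, with centres $c_i$ and radii $r_i$. We use the operad $C_\bullet(\sD_n)$ of smooth singular chains, with the shuffle product.

\begin{theorem}[Little disks structure]\label{thm:quantum}
For every translation-invariant quantisation, $\cA$ is an $\RR[[\hbar]]$-linear algebra over $C_\bullet(\sD_n)$. Thus the quantum horizontal complex $\oq$ is quasi-isomorphic to an $E_n$-algebra, and its cohomology is a $\sP_n$-algebra.
\end{theorem}
\begin{proof}
Let $\sigma\colon Z\to\sD_n(I)$ be smooth. For $i\in I$ put
\[
\sigma_i(z,x,\rho)=\big(x+\rho\,c_i(z),\ \rho\,r_i(z)\big).
\]
Since $r_i$ is bounded below on $Z$, pullback along $\sigma_i$ is a chain map $\cA\to\cA(Z)$.

Let $\alpha_i\in\cA$, and let $O_i$ be a coefficient of $\sigma_i^*\alpha_i$. Fix $w$. By (A1) there is $\delta'>0$ with the following property. For $L\leq\delta'\rho$ and $i\neq j$, the components of $O_i[L]$ and $O_j[L]$ of weight at most $w$ have supports at distance at least $\delta'\rho$. The difference
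\[
W_{L,L'}\Big(\prod_iO_i[L]\Big)-\prod_iO_i[L']
\]
is the sum of the graphs that link two distinct factors. By the support bounds in Lemma \ref{lem:flow}, these vanish in weights at most $w$ when $L,L'\leq\delta\rho$ and $\delta$ is small enough. So there is a unique observable $\mathop{\star}_iO_i$ such that, for each $w$ and a suitable $\delta$,
\begin{equation}\label{e:product}
\big(\mathop{\star}_iO_i\big)[L]=\prod_iO_i[L]\qquad\text{in weights}\leq w,\text{ for }L\leq\delta\rho .
\end{equation}
This is the factorisation product of \cite{CG}. It satisfies (A1) by \eqref{e:product}. It satisfies (A2) by Lemma \ref{lem:flow}, applied between the scales $1$ and $\delta\rho$. By \eqref{e:product} it is associative and graded commutative, and $d$ is a derivation of it. So is $Q^q$, because $\{O_i[L],O_j[L]\}_L$ vanishes in any given weight once $L/\rho$ is small.

Extend $\star$ to forms, and define by fibre integration
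\[
m_\sigma\big((\alpha_i)_{i\in I}\big)=\int_Z\ \mathop{\star}_{i\in I}\sigma_i^*\alpha_i\ \in\cA .
\]
Take $Z$ to be a simplex. Then $\sigma\mapsto m_\sigma$ is equivariant, and it is a chain map by Stokes' theorem. The unit of the operad acts as the identity.

Let $\sigma'\colon Z'\to\sD_n(I')$ be a second simplex. For $j\in I'$, the map attached to the $j$-th ball of $\sigma\circ_i\sigma'$ is the composite of $\sigma_i$ and $\sigma'_j$. Pullback along $\sigma_i$ commutes with $\star$ and with integration over $Z'$. Associativity of $\star$ and Fubini's theorem then show that $m_\sigma\circ_im_{\sigma'}$ is the operation attached to $\sigma\circ_i\sigma'$ on $Z\times Z'$. The shuffle product is an oriented triangulation of $Z\times Z'$, so we have an action of the operad. The remaining claims follow from Proposition \ref{prop:radius} and (O3).
\end{proof}

\subsection{The classical limit}
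The space $\sD_n(2)$ is homotopy equivalent to $S^{n-1}$. Its points give the product of the $E_n$-algebra, and its fundamental cycle gives the bracket.

\begin{theorem}\label{thm:limit}
Let $z$ be a point of $\sD_n(2)$, and let $\sigma$ be a fundamental cycle. Restrict $m_z$ and $m_\sigma$ to $a,b\in\oq$.
\begin{enumerate}
\item As a map to $\cA/\hbar$, the product $m_z(a,b)$ is chain homotopic to $\bar a\wedge\bar b$.
\item As a map to $\cA/\hbar^2$, the bracket $m_\sigma(a,b)$ is chain homotopic to $\pm\hbar\{\bar a,\bar b\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{e:trees}, modulo $\hbar$ the product $\star$ is the pointwise product of classical functionals. This product is defined for overlapping supports as well, and $Q$ is a derivation of it. Integrating $\bar a(x+t\rho c_1)\wedge\bar b(x+t\rho c_2)$ over $t\in[0,1]$ gives the homotopy in (1).

For (2) we first extend $\star$ to first order in $\hbar$. Let $O$ and $O'$ be observables, and assume that $\bar O$ is a sum of elements of $A$ integrated against test functions. Then $\delta\bar O(\psi)$ is a smooth function. Put $H=\delta^2\cV(\psi)$, and let $G_L^\psi=(1-G_LH)^{-1}G_L$ be the propagator in the background $\psi$. Define, modulo $\hbar^2$,
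\begin{equation}\label{e:diamond}
(O\diamond O')[L]=O[L]\,O'[L]+\hbar\,\big\langle\delta\bar O,\,G^\psi_L\,\delta\bar O'\big\rangle\circ\Psi_L .
\end{equation}
The pairing is defined because $\delta\bar O$ is smooth.

We check that this is an observable modulo $\hbar^2$. To this order, the graphs in $W_{L,L'}(O[L]O'[L])$ that link the two factors are trees. By \eqref{e:trees}, the derivative of $\Psi_L$ is $(1-G_LH)^{-1}$, and the Hessian of $\cV[L]$ is $H(1-G_LH)^{-1}$. Summing the geometric series along the path that joins the two factors, the trees contribute $\hbar\langle\delta\bar O,\Gamma\,\delta\bar O'\rangle\circ\Psi_{L'}$, where
\[
\Gamma=(1-G_{L'}H)^{-1}(G_{L'}-G_L)(1-HG_L)^{-1}=G^\psi_{L'}-G^\psi_L .
\]
This is exactly the change in the second term of \eqref{e:diamond}.

For separated supports, that second term vanishes in any given weight once $L$ is small, so $\diamond$ agrees with $\star$. In general,
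\begin{equation}\label{e:defect}
Q^q(O\diamond O')-(Q^qO)\diamond O'-(-1)^{|O|}O\diamond Q^qO'=\pm\hbar\,X_{\bar O}(\bar O')\pmod{\hbar^2}.
\end{equation}
Indeed, at scale $L$ the left side is $\pm\hbar\{O[L],O'[L]\}_L$, plus $\hbar$ times terms that contain a factor $G_L^\psi$. It is thus $\hbar$ times an observable modulo $\hbar$, whose classical functional is its limit as $L\to0$. Since $\delta\bar O$ is smooth, every $G_L$ and $K_L$ in these terms acts on a smooth function. In the limit, the terms with $G_L^\psi$ vanish and $K_L$ becomes $K$. This proves \eqref{e:defect}.

Homologous cycles give chain homotopic operations, so we may choose $\sigma$. Take both radii equal to $1/8$, with $c_2=0$ and $c_1=y$ on the sphere $|y|=1/4$. Let $\chi(y)$ be smooth, equal to one for $|y|\leq1/4$ and to zero for $|y|\geq1/2$. Let $a_y$ be the pullback of $a$ along $(y,x,\rho)\mapsto x+\rho y$. Define elements of $\cA$ by integrating over $y$:
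\[
u(a)=\int_y\chi\,a_y,\qquad v(a)=\int_yd\chi\wedge a_y .
\]
Stokes' theorem gives $[D,u]=\pm v$. Applied to $\chi\,a_y\star b$ on the shell $1/4\leq|y|\leq1/2$, it also shows that $m_\sigma(a,b)$ is chain homotopic to $\pm v(a)\star b$.

The classical parts of $u(a)$ and $v(a)$ are integrals against test functions whose derivatives are bounded by powers of $1/\rho$. So $h(a,b)=u(a)\diamond b$ is defined, and it is admissible modulo $\hbar^2$. By \eqref{e:defect},
\[
[D,h](a,b)=\pm\,v(a)\star b\pm\hbar\,X_{\overline{u(a)}}(\bar b).
\]
Only the top component of $a$ contributes to $u(a)$. Thus $\overline{u(a)}$ is the integral of that component of $\bar a$ against a function equal to one near $x$. Since $\bar b$ is supported at $x$, the last term is $\pm\hbar\{\bar a,\bar b\}$. This proves (2).
\end{proof}

\begin{remark}\label{rem:open}
We expect that the classical limit of the whole $E_n$-algebra $\cA$ is the homotopy $\sP_n$-algebra of Theorem \ref{thm:main}, and that its Lie part controls the deformations of the quantisation. Neither statement is proved here. The first does not follow from Theorem \ref{thm:unique}, because the operations on $\cA$ depend on the propagator and so are not natural operations in the sense of Section \ref{sec:natural}.
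\end{remark}

\end{document}
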